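\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand\D{{\mathbb D}}
\newcommand\Sb{{\mathbb S}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Bc{{\mathcal B}}
\newcommand\htop{h_{\mathrm{top}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Entropy of boundary maps and growth]{Topological entropy of boundary maps and growth of Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
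For a Fuchsian group of finite covolume and a finite generating set with growth rate $\lambda$, we study all circle maps that act piecewise by generators. For the side pairings of any finite-sided convex fundamental polygon, with torsion and cusps allowed, their topological entropies fill the interval $[0,\log\lambda]$, and every length-reducing map has entropy $\log\lambda$. With at least seven generators no other map does, and seven is optimal. In particular, the parameter range in the rigidity theorem of Abrams, Katok and Ugarcovici is exactly the set where the entropy is maximal. For arbitrary generators the supremum of the entropies is still $\log\lambda$, but it need not be attained. The proofs use a conformal measure for the word metric.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

For piecewise monotone maps of an interval or a circle, the topological entropy of Adler, Konheim and McAndrew~\cite{AKM} is the exponential growth rate of the number of laps of the iterates. This was proved by Misiurewicz and Szlenk~\cite{MSz} for continuous maps and by Misiurewicz and Ziemian~\cite{MZ} for maps with finitely many discontinuities. One way to compute it, going back to Parry~\cite{Parry}, is to conjugate the map to one of constant slope.

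Abrams, Katok and Ugarcovici~\cite{AKU} used this method for a family of boundary maps, in the sense of Bowen and Series~\cite{BS}, attached to an $(8g-4)$-sided fundamental polygon of a closed surface. They showed that the entropy is constant on a box of parameters, and they later did the same for the modular group~\cite{AKU2}. Los~\cite{Los} had constructed, for every geometric presentation of a closed surface group (one whose Cayley complex is a plane), a Markov map whose entropy is the logarithm of the growth rate of the presentation. He suggested that an extension to arbitrary presentations was conceivable. The strongest result known to us is that of Alsed\`a, Juher, Los and Ma\~nosas~\cite{AJLM}: every geometric presentation of a closed surface group carries a multi-parameter family of maps, all with this same entropy.

These theorems give sufficient conditions for the entropy to take one particular value. Here we treat all parameters, all groups of finite covolume, and all finite generating sets.

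Let $\Gamma$ be a \emph{lattice}, that is, a discrete group of isometries of the hyperbolic disc $\D$ with finite covolume. Torsion, cusps and orientation-reversing elements are allowed. Let $\Sigma=\Sigma^{-1}$ be a finite generating set not containing the identity $e$. Write $|\gamma|$ for the word length, $d(v,w)=|v^{-1}w|$, and
\[ B_n=\{\gamma:|\gamma|\le n\},\qquad \lambda=\lim_{n\to\infty}(\#B_n)^{1/n}>1. \]
The Cayley graph has edges $\{v,vs\}$, $s\in\Sigma$. We fix $o\in\D$ and say that a vertex $v$ is near a point $x$ of $\Sb=\partial\D$ when $vo$ is near $x$ in $\overline\D$.

A \emph{boundary map} $f$ is given by a nonempty finite set $A\subset\Sb$ of \emph{break points} and a \emph{label} $s_I\in\Sigma$ for each component $I$ of $\Sb\setminus A$:
\[ f(x)=s_I(x)\quad\text{if }x\in I. \]
The values on $A$ play no role. For $s\in\Sigma$ put
\[ L_s=\{\,x\in\Sb : |sv|<|v|\text{ for all vertices $v$ sufficiently near }x\,\}. \]
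We call $f$ \emph{reducing} if $I\subset L_{s_I}$ for every $I$.

We call $\Sigma$ \emph{planar} if the Cayley graph has a $\Gamma$-equivariant embedding in $\D$; in that case $o$ is taken to be the image of $e$. Geometric presentations are planar. So is the set of side pairings of any finite-sided convex fundamental polygon, since its Cayley graph is dual to the tessellation.

\begin{thm}[Main Theorem]\label{thm main}
Let $\Gamma$ be a lattice and $\Sigma$ a planar generating set.
\begin{enumerate}[\quad(a)]
\item Each $L_s$ is an open arc or is empty, and these arcs cover all but finitely many points of $\Sb$. There is a homeomorphism $\psi:\Sb\to\R/\Z$ conjugating every element of $\Gamma$ to a piecewise linear map with slopes in $\{\pm\lambda^k:k\in\Z\}$.
\item Every reducing map $f$ is conjugated by $\psi$ to a map with slopes $\pm\lambda$, and $\htop(f)=\log\lambda$.
\item The set of entropies of all boundary maps is $[0,\log\lambda]$.
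\item If $\#\Sigma\ge7$, then $\htop(f)=\log\lambda$ if and only if $f$ is reducing. This fails for a planar set with $\#\Sigma=6$.
\end{enumerate}
\end{thm}

The equality in (b) is the statement proved in~\cite{AKU,AJLM} for closed surface groups and in~\cite{AKU2} for the standard generators of the modular group. Part (d) applies to every geometric presentation of a closed orientable surface of genus $g\ge2$, because then $\#\Sigma\ge4g$.

To compare with~\cite{AKU}, let $\Fc$ be the $(8g-4)$-gon used there, with side pairings $T_k$. Side $k$ extends to the geodesic from $P_k$ to $Q_{k+1}$, and the endpoints occur in the order $P_1,Q_1,P_2,Q_2,\dots$. We allow \emph{all} parameters $\bar A$ with $A_1\le\dots\le A_{8g-4}\le A_{8g-3}:=A_1+2\pi$, and set $f_{\bar A}=T_k$ on $[A_k,A_{k+1})$.

\begin{cor}\label{cor polygon}
The function $\bar A\mapsto\htop(f_{\bar A})$ is continuous, and its range is $[0,\log\lambda]$ with $\lambda=4g-3+\sqrt{(4g-3)^2-1}$. It equals $\log\lambda$ if and only if $A_k\in[P_k,Q_k]$ for every $k$.
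\end{cor}

The maps $f_{a,b}$ of~\cite{AKU2} act by $x+1$ for $x<a$, by $-1/x$ for $a\le x<b$, and by $x-1$ for $x\ge b$. Their parameter set is $\mathcal P=\{a\le0\le b,\ b-a\ge1,\ -ab\le1\}$.

\begin{cor}\label{cor modular}
The function $(a,b)\mapsto\htop(f_{a,b})$ is continuous on $\mathcal P$. Its maximum is $\log\frac{1+\sqrt5}2$, attained exactly on $[-1,-\frac12]\times[\frac12,1]$.
\end{cor}

Its range is therefore a nondegenerate interval, as the experiments in~\cite{AKU2} suggested. We do not determine the lower endpoint.

Our last result removes planarity. A point is \emph{regular} for $f$ if it is not in $\Gamma A$. If $s_1,s_2,\dots$ are the labels met by the orbit of a regular point $x$, the \emph{path of $x$} is the path in the Cayley graph given by
\[ v_0(x)=e,\qquad v_n(x)=s_1^{-1}\cdots s_n^{-1},\qquad\text{so that}\quad f^n(x)=v_n(x)^{-1}x. \]

\begin{thm}\label{thm general}
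Let $\Gamma$ be a lattice and $\Sigma$ any finite symmetric generating set.
\begin{enumerate}[\quad(a)]
\item The set of entropies of all boundary maps is $[0,\log\lambda]$ or $[0,\log\lambda)$.
\item A boundary map has entropy $\log\lambda$ if and only if there is an open arc $J$ such that the path of every regular $x\in J$ is a geodesic ray converging to $x$.
\item Every closed orientable surface group of genus at least $2$ has a generating set for which no boundary map has entropy $\log\lambda$.
\end{enumerate}
\end{thm}

Thus the theorem of Los holds for arbitrary presentations up to an arbitrarily small error, and the error cannot be removed.

\begin{remark*}
The conjugacy in~\cite{AKU} comes from two Markov maps and a recoding between them. Ours is the distribution function of the Patterson--Sullivan measure of the word metric~\cite{Pat,Coo}, so it depends on no particular map. For punctured spheres, this measure was related to Bowen--Series maps by Mj and Mukherjee~\cite{MM}. Piecewise linear models of surface group actions go back to Ghys~\cite{Ghys}.
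\end{remark*}

Section~\ref{sec preimages} proves the upper bound and the continuity of entropy. Section~\ref{sec measure} constructs the measure and proves Theorem~\ref{thm general}(b). Planarity enters in Section~\ref{sec conjugacy}. The Main Theorem and its corollaries are deduced in Section~\ref{sec main}, and Theorem~\ref{thm general} in Section~\ref{sec general}. A lemma on plane graphs and the two counterexamples are placed in the appendices.

\section{Preimages and continuity of entropy}\label{sec preimages}

A lattice is cocompact or virtually free, hence word hyperbolic. The stabilizer of a point of $\Sb$ is virtually cyclic, hence undistorted, so it meets $B_n$ in $O(n)$ elements.

An \emph{$n$-cylinder} of $f$ is a component of the set of $x$ with $x,f(x),\dots,f^{n-1}(x)\notin A$. On an $n$-cylinder, $f^n$ agrees with an element of $B_n$. If $c_n$ is the number of $n$-cylinders, then $\htop(f)=\lim\frac1n\log c_n$ by~\cite{MZ}. Put
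\[ \Lc\varphi(y)=\sum_{x\notin A,\ f(x)=y}\varphi(x),\qquad U_n=\max_{\Sb}\Lc^n1. \]
The function $\Lc^n1$ is a finite sum of indicators of open arcs. Its maximum is therefore attained on an arc and is unchanged by adding break points.

\begin{lem}\label{lem count}
We have $\htop(f)=\lim\frac1n\log U_n=\inf\frac1n\log U_n\le\log\lambda$.
\end{lem}

\begin{proof}
Clearly $1\le U_{n+m}\le U_nU_m$, so the limit exists and equals the infimum. Since $f^n$ is injective on each $n$-cylinder, $U_n\le c_n$. Every endpoint of an $n$-cylinder first hits $A$ at some time $j<n$, so $c_n\le\#A\sum_{j<n}U_j$. This proves the formula. All $n$-th preimages of $y$ lie in $B_ny$, so $U_n\le\#B_n$.
\end{proof}

The formula holds, with the same proof, for labels anywhere in $\Gamma$, and so applies to iterates of $f$. The upper bound is the analogue of the inequality between growth and the entropy of Ghys, Langevin and Walczak~\cite{GLW}.

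\begin{prop}\label{prop continuity}
For every boundary map $f$ and $\eps>0$ there is $\eta>0$ with the following property. If a boundary map $\tilde f$ has the same labels as $f$ outside the $\eta$-neighborhood of $A$, then $|\htop(\tilde f)-\htop(f)|<\eps$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Fix $n$. For $a\in A$ let $N_a$ be the $\eta$-neighborhood of $a$. Take $\eta$ so small that $\gamma N_a\cap\gamma'N_a=\emptyset$ whenever $\gamma,\gamma'\in B_n$ and $\gamma a\ne\gamma'a$. We count the $n$-th preimages $x$ of a point $y$ under $\tilde f$.

At most $U_n$ of them have orbits avoiding all the $N_a$ before time $n$. For any other $x$, let $j<n$ be the first time at which $x_j=\tilde f^j(x)$ lies in some $N_a$. Then $y=\gamma x_j$ with $\gamma\in B_n$. For given $a$, all $\gamma\in B_n$ with $y\in\gamma N_a$ lie in one coset of the stabilizer of $a$. So there are at most $Cn$ possibilities for $x_j$, where $C$ depends only on $A$ and $\Sigma$. Each of them has at most $U_j$ preimages under $f^j$. Hence
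\[ \tilde U_n\le U_n+Cn\sum_{j<n}U_j. \]
For large $n$, Lemma~\ref{lem count} gives $\htop(\tilde f)\le\frac1n\log\tilde U_n<\htop(f)+\eps$.

\emph{Lower bound.} We use a version of the horseshoe argument of~\cite{MSz,MZ}. Assume $h=\htop(f)>0$. Choose $p$ and $\kappa$ with $2<\kappa<e^{ph}$ and $\frac1p\log\kappa>h-\eps$, and put $\Phi=f^p$. Subdivide the $p$-cylinders into a finite family $\Ec$ of open arcs $E$ such that $E$ and $\Phi(E)$ are shorter than a half-circle. The cylinders of $\Phi$ relative to $\Ec$ then correspond to words in the alphabet $\Ec$. Let $K_n(E)$ be the number of those $n$-cylinders $I\subset E$ with $\Phi^n(I)\supset E$. We claim that $K_n(E)>\kappa^n$ for some $E$ and $n\ge1$.

Suppose not. In a word $E_0\dots E_n$, call position $j$ \emph{full} if $j=0$ or if $\Phi^j$ maps the cylinder $E_0\dots E_{j-1}$ over $E_j$. If $j$ is full, the fullness of later positions depends only on the subword starting at $j$. An arc meets at most two members of $\Ec$ without containing them, so there are at most two choices for the letter at a position that is not full.

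Cut the word at the last full position carrying the letter $E_0$, then at the next full position, then at the last full position carrying the letter found there, and so on. There are at most $\#\Ec$ rounds. A piece of length $m$ of the first kind has at most $K_m(E)\le\kappa^m$ possibilities. A piece of the second kind, or the final piece, has at most $2^m\#\Ec$. So the number of words is at most $\kappa^n$ times a polynomial in $n$. This contradicts $\htop(\Phi)=ph$ and proves the claim.

Since $K_{kn}(E)\ge K_n(E)^k$, we may assume $K:=K_n(E)-2>\kappa^n$. Discard the two outermost of the cylinders counted by $K_n(E)$, and let $E'\subset E$ be the closed convex hull of the others. Each of the remaining $K$ cylinders contains a compact arc mapped by $\Phi^n$ onto $E'$. These arcs lie in $E'$, and their orbits under $f$ avoid a neighborhood of $A$ before time $np$. For small $\eta$ it follows that $\tilde U_{knp}\ge K^k$ for all $k$. Thus $\htop(\tilde f)\ge\frac1p\log\kappa>h-\eps$.
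\end{proof}

\begin{cor}\label{cor interval}
The entropies of boundary maps form an interval containing $0$.
\end{cor}

\begin{proof}
Relabel $f$ by a fixed generator on an arc that grows continuously from a point to the whole circle. The entropy varies continuously and ends at $0$.
\end{proof}

\section{The conformal measure and maximal entropy}\label{sec measure}

Let $\overline\Gamma=\Gamma\cup\partial\Gamma$ be the Gromov compactification. The orbit map extends continuously to $\overline\Gamma\to\overline\D$; see~\cite{Floyd}. Its restriction $\pi:\partial\Gamma\to\Sb$ is a homeomorphism if $\Gamma$ is cocompact. Otherwise, opening the cusps realizes $\partial\Gamma$ as a Cantor set in a circle, and $\pi$ collapses each gap to a parabolic point. In both cases $\pi$ is at most two-to-one and is injective off a countable set. We may therefore identify non-atomic measures on $\partial\Gamma$ and on $\Sb$.

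For $\gamma,v\in\Gamma$ put $\beta_\gamma(v)=|v|-|\gamma v|$. Then $|\beta_\gamma|\le|\gamma|$ and
\begin{equation}\label{cocycle}
\beta_{\gamma_1\gamma_2}(v)=\beta_{\gamma_1}(\gamma_2v)+\beta_{\gamma_2}(v).
\end{equation}
In terms of the Gromov product, $\beta_\gamma(v)=2(\gamma^{-1}|v)_e-|\gamma|$. So there is a constant $D$ such that, for every $\gamma$, each $\xi\in\partial\Gamma$ has a neighborhood on whose vertices $\beta_\gamma$ varies by at most $D$. In particular,
\begin{equation}\label{shadow}
\beta_{v^{-1}}\ge|v|-D\ \text{ near $\xi$, if $v$ lies on a geodesic ray from $e$ to $\xi$.}
\end{equation}
We also use the following observation.
\begin{enumerate}
\item[$(*)$] If each vertex $v_n$ of a geodesic ray lies on geodesics from $v_0$ to vertices arbitrarily near $x\in\Sb$, then $v_n\to x$.
\end{enumerate}
Indeed, choose such vertices $r_n\to x$. Then $(v_n|r_n)_{v_0}=n$, so $v_n$ and $r_n$ have the same limit in $\partial\Gamma$.

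The next lemma is Patterson's construction~\cite{Pat}, applied to a word metric as in~\cite{Coo}.

\begin{lem}\label{lem measure}
There is a non-atomic quasi-invariant probability measure $\nu$, positive on every arc of $\Sb$, whose derivatives $\gamma'=d(\nu\circ\gamma)/d\nu$ have the following property. If $p\le\beta_\gamma\le q$ on the vertices of an open set $O\subset\overline\Gamma$, then $\lambda^p\le\gamma'\le\lambda^q$ almost everywhere on $O\cap\partial\Gamma$.
\end{lem}

\begin{proof}
For $0<z<1/\lambda$ let $\nu_z$ be the probability measure on $\overline\Gamma$ proportional to $\sum_vz^{|v|}\delta_v$. Sphere sizes are submultiplicative, so the sphere of radius $n$ has at least $\lambda^n$ elements, and $\sum_vz^{|v|}\to\infty$ as $z\uparrow1/\lambda$. Any weak limit $\nu$ is therefore carried by $\partial\Gamma$.

We have $\nu_z(\gamma E)=\int_Ez^{-\beta_\gamma}\,d\nu_z$. Testing against continuous functions supported in $O$ gives the bounds on $\gamma'$, and $O=\overline\Gamma$ gives quasi-invariance. If $\xi$ were an atom, \eqref{shadow} would give $\nu(v^{-1}\xi)\ge\lambda^{|v|-D}\nu(\xi)\to\infty$ along a ray to $\xi$. Finally, $\Gamma$ acts minimally on $\Sb$, so $\nu$ has full support there.
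\end{proof}

From now on, derivatives are taken with respect to $\nu$. Every boundary map satisfies $f'\le\lambda$, and
\begin{equation}\label{integral}
\int\Lc^n\varphi\,d\nu=\int\varphi\,(f^n)'\,d\nu,\qquad\text{so that}\qquad U_n\ge\int(f^n)'\,d\nu.
\end{equation}

\begin{prop}\label{prop criterion}
For a boundary map $f$ the following are equivalent:
\begin{enumerate}[\quad(i)]
\item $\htop(f)=\log\lambda$;
\item there is an open arc $J$ on which $(f^n)'=\lambda^n$ almost everywhere, for all $n$;
\item there is an open arc $J$ such that the path of every regular $x\in J$ is a geodesic ray converging to $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). We use the method of Lasota and Yorke~\cite{LY}. Put $P=\lambda^{-1}\Lc$ and $\varphi_n=P^n1$. By~\eqref{integral}, $P$ does not increase the $L^1(\nu)$ norm. For an arc $I$ and $\varphi\ge0$,
\[ \Var(\varphi1_I)\le\Var_I\varphi+2\sup_I\varphi\le3\Var_I\varphi+\frac2{\nu(I)}\int_I\varphi\,d\nu. \]
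Choose $m$ with $\lambda^m\ge6$ and sum over the $m$-cylinders. Each branch of $f^m$ is the restriction of a homeomorphism of $\Sb$, so for some constant $C$,
\begin{equation}\label{LY}
\Var\varphi_{n+m}\le\tfrac12\Var\varphi_n+C\int\varphi_n\,d\nu.
\end{equation}
Thus the variations of the $\varphi_n$ are bounded.

The integrals of the $\varphi_n$ are non-increasing. If they tended to $0$, then by~\eqref{LY} so would $\Var\varphi_n$, and hence $\max\varphi_n$. But $\max\varphi_n=U_n/\lambda^n\ge1$ by (i) and Lemma~\ref{lem count}. So the integrals have a positive limit.

By Helly's theorem, a subsequence of the Ces\`aro averages of $\varphi_n$ converges in $L^1$ to a function $\varphi\ge0$ of bounded variation, with $P\varphi=\varphi$ and $\int\varphi\,d\nu>0$. This function is positive on some open arc $J$. Now
\[ \int\varphi\,d\nu=\int P^n\varphi\,d\nu=\int\varphi\,\lambda^{-n}(f^n)'\,d\nu. \]
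Since $(f^n)'\le\lambda^n$, this gives (ii).

(ii)$\Rightarrow$(iii). Let $x\in J$ be regular and put $v=v_n(x)$. Near $x$ we have $f^n=v^{-1}$. By Lemma~\ref{lem measure}, the inequality $\beta_{v^{-1}}\le n-1$ cannot hold at all vertices near $x$. So there are vertices $r$ arbitrarily near $x$ with $|r|\ge n+d(v,r)$. As $|v|\le n$, it follows that $|v|=n$ and that $v$ lies on a geodesic from $e$ to $r$. Now apply $(*)$.

(iii)$\Rightarrow$(i). By~\eqref{shadow} and Lemma~\ref{lem measure}, $(f^n)'\ge\lambda^{n-D}$ almost everywhere on $J$. Apply~\eqref{integral} and Lemma~\ref{lem count}.
\end{proof}

\section{Conjugacy to piecewise linear maps}\label{sec conjugacy}

In this section $\Sigma$ is planar. Planarity removes the error $D$ at all but finitely many points. The argument is the familiar one that Voronoi cells in a plane graph cannot interlace.

\begin{prop}\label{prop planar}
Let $s\in\Sigma$. For all but finitely many $x\in\Sb$, the function $\beta_s$ is constant on the vertices near $x$. The set $L_s$ is connected.
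\end{prop}

\begin{proof}
Recall that $\beta_s(v)=d(e,v)-d(s^{-1},v)\in\{-1,0,1\}$. Fix $t\in\{0,1\}$ and put $X=\{\beta_s\ge t\}$ and $X'=\Gamma\setminus X$. By the triangle inequality, a geodesic from $s^{-1}$ to a vertex of $X$ stays in $X$, and a geodesic from $e$ to a vertex of $X'$ stays in $X'$.

Let $\Lambda,\Lambda'\subset\Sb$ be the accumulation sets of $X$ and $X'$. They are closed and cover $\Sb$. Taking limits of geodesics, each point of $\Lambda$ is the limit of a ray in $X$ starting at $s^{-1}$. So any two points of $\Lambda$ are joined by a bi-infinite path in $X$. The same holds for $\Lambda'$ and $X'$. Paths in $X$ and in $X'$ are disjoint in $\D$. Hence there are no four distinct points of $\Sb$ lying alternately in $\Lambda$ and $\Lambda'$.

It follows that $\Lambda\cap\Lambda'$ has at most three points and that $\Sb\setminus\Lambda'$ is connected. The first fact, for both values of $t$, gives the first assertion. For $t=1$ we have $\Sb\setminus\Lambda'=L_s$.
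\end{proof}

Call $y\in\Sb$ \emph{generic} if it is not parabolic and every $\beta_\gamma$ is constant on the vertices near $y$. By Proposition~\ref{prop planar} and~\eqref{cocycle}, the generic points form an invariant set with countable complement. For generic $y$, define the \emph{level} of a vertex by
\[ \ell_y(v)=\lim_{r\to y}\big(d(v,r)-|r|\big). \]
Levels of neighbors differ by at most $1$, and
\begin{equation}\label{lower}
\ell_y(vs^{-1})=\ell_y(v)-1\quad\Longleftrightarrow\quad v^{-1}y\in L_s.
\end{equation}
Every vertex has a lower neighbor. A ray is \emph{descending} if the level drops at every step. Every geodesic ray converging to $y$ is descending, as one sees by letting $r$ run along it. Conversely, every descending ray is geodesic and converges to $y$, by $(*)$.

A neighbor $u$ of $v$ is a \emph{private child} of $v$ if $v$ is the only lower neighbor of $u$. Let $\Bc_y$ be the tree formed by $e$, its private children, their private children, and so on. A descending ray that meets $\Bc_y$ must pass through $e$.

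\begin{lem}\label{lem private}
Suppose $\#\Sigma\ge7$ and $y$ is generic. Then every vertex has a private child, and every vertex with only one lower neighbor has at least two. In particular, $\Bc_y$ contains infinitely many rays starting at $e$.
\end{lem}

The proof is in Appendix~\ref{app plane}.

\begin{prop}\label{prop converse}
Suppose that $\Bc_y$ contains infinitely many rays starting at $e$, for every generic $y$. Then every boundary map with entropy $\log\lambda$ is reducing.
\end{prop}

\begin{proof}
Let $\htop(f)=\log\lambda$, and take $J$ from Proposition~\ref{prop criterion}(iii). We show that $y\in L_{s_I}$ for every generic regular point $y$ in a component $I$ of $\Sb\setminus A$. This suffices. Indeed, $s'=\lambda$ on $L_s$, so $\nu(L_s)\le1/\lambda$, and the complement of $L_s$ is a nondegenerate closed arc or all of $\Sb$. If it meets $I$, it contains a subarc of $I$.

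The level increases along the rays of $\Bc_y$, so they are geodesic and do not converge to $y$. Distinct rays of $\Bc_y$ are eventually disjoint, while geodesic rays from $e$ to one point of $\partial\Gamma$ stay uniformly close. Hence only boundedly many rays of $\Bc_y$ share a limit in $\Sb$, and two of them have distinct limits $z,z'$. The tree $\Bc_y$ therefore contains a bi-infinite path from $z$ to $z'$.

Let $Z$ be the component of $\Sb\setminus\{z,z'\}$ not containing $y$. If a vertex $v$ is near enough to a given point of $Z$, then every descending ray from $v$ meets this path, and so passes through $e$.

Pairs of fixed points of hyperbolic elements are dense in $\Sb\times\Sb$ \cite[Section~5.3]{Beardon}. Choose $\gamma\in\Gamma$ with attracting point in $Z$ and repelling point in $J$, and put $v=\gamma^k$ with $k$ large. Then $x=v^{-1}y$ is a regular point of $J$. So $(v\,v_n(x))_n$ is a geodesic ray from $v$ to $y$, and $v\,v_n(x)=e$ for some $n$. For this $n$ we have $f^n(x)=y$, so the next vertex of the ray is $s_I^{-1}$. The ray is descending, and~\eqref{lower} gives $y\in L_{s_I}$.
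\end{proof}

\section{Proof of Theorem~\ref{thm main} and its corollaries}\label{sec main}

\subsection*{Planar generating sets}
Fix $x_0\in\Sb$ and put $\psi(x)=\nu([x_0,x])\bmod1$. This is a homeomorphism by Lemma~\ref{lem measure}. By that lemma and Proposition~\ref{prop planar}, each $\psi s\psi^{-1}$ is piecewise linear. The modulus of its slope is $\lambda$ on $\psi(L_s)$, and is $1$ or $\lambda^{-1}$ elsewhere. So $L_s$ is a proper open arc or is empty.

If all the $\beta_s$ are constant near $x$, take a vertex $v\ne e$ near $x$. Some $s$ shortens $v$, so $x\in L_s$. This proves (a) and shows that reducing maps exist.

A reducing map has $f'=\lambda$ almost everywhere, so Proposition~\ref{prop criterion} gives (b). Part (c) follows from (b), Lemma~\ref{lem count} and Corollary~\ref{cor interval}. The equivalence in (d) follows from (b), Lemma~\ref{lem private} and Proposition~\ref{prop converse}. The example with six generators is in Appendix~\ref{app examples}. \qed

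\subsection*{The $(8g-4)$-gon}
Suppose a polygon $\Fc$ satisfies the extension condition: the boundaries of the tiles form a union of complete geodesics, called walls. Adjacent tiles are separated by exactly one wall, and a geodesic segment in general position crosses each wall at most once. So $d(v,w)$ is the number of walls separating $v\Fc$ from $w\Fc$. Consequently $L_s$ is the open arc behind the wall that contains the side $\Fc\cap s^{-1}\Fc$.

The polygon of~\cite{AKU} satisfies this condition. Hence $L_{T_k}=(P_k,Q_{k+1})$, and $f_{\bar A}$ is reducing when all $A_k\in[P_k,Q_k]$.

Conversely, let $f_{\bar A}$ be reducing. The arc $(Q_k,P_{k+1})$ meets no $L_{T_j}$ with $j\ne k$, so every label occurs. Therefore $A_k\in\overline{L_{T_{k-1}}}\cap\overline{L_{T_k}}=[P_k,Q_k]$ for all $k$.

Since $8g-4\ge7$, Theorem~\ref{thm main}(d) identifies the parameters of maximal entropy. The value of $\lambda$ is then given by \cite[Theorem~1]{AKU}. Continuity follows from Proposition~\ref{prop continuity}. The parameter space is connected, and the entropy is $0$ when all the $A_k$ coincide. This proves Corollary~\ref{cor polygon}. \qed

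\subsection*{The modular group}
Let $T(x)=x+1$ and $S(x)=-1/x$. The standard fundamental domain satisfies the extension condition, so
\[ L_T=(-\infty,-\tfrac12),\qquad L_S=(-1,1),\qquad L_{T^{-1}}=(\tfrac12,\infty). \]
Thus $f_{a,b}$ is reducing exactly on the square in Corollary~\ref{cor modular}, and $\lambda=\frac{1+\sqrt5}2$ by \cite[Theorem~1]{AKU2}. Continuity again follows from Proposition~\ref{prop continuity}. It remains to check the hypothesis of Proposition~\ref{prop converse}.

The Cayley graph is a tree of hexagons glued along $S$-edges. It is bipartite, and every vertex lies on one $S$-edge. Fix a generic $y$ and an $S$-edge with lower end $p$ and upper end $q$. The hexagon on its side away from $y$ has vertices $p,q,q',w,p'',p'$ in cyclic order, at levels $0,1,2,3,2,1$ relative to $p$. Here $p'$, $p''$ and $q'$ are private children of $p$, $p'$ and $q$ respectively. Moreover $p'$ and $q'$ are lower ends of $S$-edges, so $p'$ has a second private child in the next hexagon. Hence every vertex of $\Bc_y$ has a descendant with two private children, and $\Bc_y$ has infinitely many rays. \qed

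\section{Proof of Theorem~\ref{thm general}}\label{sec general}

Part (b) is contained in Proposition~\ref{prop criterion}, and part (c) is proved in Appendix~\ref{app examples}. By Lemma~\ref{lem count} and Corollary~\ref{cor interval}, part (a) reduces to the following statement.

\begin{prop}
For every $\eps\in(0,\frac15)$ there is a boundary map $f$ with $\htop(f)\ge(1-5\eps)\log\lambda$.
\end{prop}

We use the amenability of the action of a hyperbolic group on its boundary (Adams~\cite{Adams}; see also \cite[Section~5.3]{BO}). It says that for every $\eta>0$ there is a continuous map $\xi\mapsto\mu_\xi$, from $\partial\Gamma$ to the probability measures in $\ell^1(\Gamma)$, with $\|s\mu_\xi-\mu_{s\xi}\|_1\le\eta$ for all $s\in\Sigma$ and all $\xi$. We first average $\beta$ into a continuous approximate cocycle. Then we choose labels by the maximization used to construct adapted metrics in hyperbolic dynamics.

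\begin{proof}
\emph{An approximate cocycle.} For each $\gamma$, a partition of unity gives a continuous function $\theta(\gamma,\cdot)$ on $\partial\Gamma$ with $|\theta(\gamma,\xi)|\le|\gamma|$ and $|\theta(\gamma,\xi)-\beta_\gamma(v)|\le D$ for all $v$ near $\xi$. By Lemma~\ref{lem measure},
\begin{equation}\label{derivative}
\log_\lambda\gamma'(\xi)\ge\theta(\gamma,\xi)-D\quad\text{almost everywhere.}
\end{equation}
For $k\in\Gamma$ put
\[ \Delta_k(\gamma,\xi)=\theta(k^{-1},\xi)-\theta((\gamma k)^{-1},\gamma\xi). \]
By~\eqref{cocycle}, $|\Delta_k(\gamma,\xi)-\theta(\gamma,\xi)|\le3D$. Directly from the definition,
\[ \Delta_k(\gamma s,\xi)=\Delta_k(s,\xi)+\Delta_{sk}(\gamma,s\xi). \]
Fix $n>4D/\eps$, choose $\mu$ for $\eta=\eps/(n+3D)$, and set $c(\gamma,\xi)=\sum_k\mu_\xi(k)\Delta_k(\gamma,\xi)$. Then $c$ is continuous in $\xi$, $c(e,\xi)=0$, and $|c-\theta|\le3D$. Also
\[ c(\gamma s,\xi)-c(s,\xi)=\sum_k(s\mu_\xi)(k)\,\Delta_k(\gamma,s\xi). \]
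Therefore
\begin{equation}\label{almost}
|c(\gamma s,\xi)-c(s,\xi)-c(\gamma,s\xi)|\le\eps\qquad(\gamma\in B_n,\ s\in\Sigma).
\end{equation}

\emph{Choice of labels.} Define the continuous function
\[ W(\xi)=\max_{\gamma\in B_n}\big(c(\gamma,\xi)-(1-\eps)|\gamma|\big). \]
Taking $\gamma^{-1}$ to be the $n$-th vertex of a geodesic ray from $e$ to $\xi$ gives $W(\xi)\ge\eps n-4D>0$. So the maximum is attained at an element other than $e$, which we write as $\gamma s$ with $|\gamma s|=|\gamma|+1$. By~\eqref{almost},
\[ W(\xi)\le W(s\xi)+c(s,\xi)-(1-2\eps). \]
Hence the open sets
\[ O_s=\{\,\xi: c(s,\xi)+W(s\xi)-W(\xi)>1-3\eps\,\} \]
cover $\partial\Gamma$. For each $x\in\Sb$, the $\pi$-preimage of a short open arc on either side of $x$ is close to a single point of $\partial\Gamma$. By compactness, there is a boundary map $f$ with $\pi^{-1}(I)\subset O_{s_I}$ for all $I$.

\emph{The entropy.} Along an orbit of length $jn$, the sum of the values $c(s,\xi)$ telescopes and is at least $jn(1-3\eps)-2\max|W|$. Divide the orbit into $j$ blocks of length $n$. Let $\gamma$ be the product of the labels in a block starting at $\xi$. By~\eqref{almost}, $c(\gamma,\xi)$ is at least the sum over the block minus $\eps n$. By~\eqref{derivative}, $\log_\lambda\gamma'(\xi)\ge c(\gamma,\xi)-4D\ge c(\gamma,\xi)-\eps n$. Thus
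\[ \log_\lambda(f^{jn})'\ge jn(1-5\eps)-2\max|W|\quad\text{almost everywhere.} \]
Now~\eqref{integral} and Lemma~\ref{lem count} complete the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem private}}\label{app plane}

The Cayley graph is a simple plane graph of degree $\#\Sigma\ge7$, and every cycle encloses finitely many vertices. Fix a vertex $r$, and for now measure levels by the distance to $r$. A \emph{geodesic tree} is a spanning tree obtained by giving each vertex other than $r$ a parent one level lower. An edge outside the tree, together with the tree path between its ends, forms a \emph{fundamental cycle}.

\smallskip
\emph{Step 1. Let $\Tc$ be a geodesic tree. Suppose $v\ne r$ has three neighbors on one level whose tree paths to $r$ avoid $v$. Then, after possibly changing the parent of $v$, some edge at $v$ has a fundamental cycle that encloses a vertex.}

The three neighbors are the leaves of a tripod in $\Tc$. Together with their edges to $v$, the tripod forms a theta graph. Label the neighbors so that $u_2$ lies inside the cycle $C_0$ formed by the branches through $u_1$ and $u_3$. If the $u_i$ are lower than $v$, make $u_1$ the parent of $v$; this does not change the tripod.

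Now $u_2$ is on none of the tree paths from $v$, $u_1$, $u_3$ to $r$. Modulo $2$, the cycle $C_0$ is the sum of the fundamental cycles of $vu_1$ and $vu_3$, where a tree edge contributes $0$. Winding numbers about $u_2$ add modulo $2$, so one of these cycles encloses $u_2$.

\smallskip
\emph{Step 2. No fundamental cycle of a geodesic tree encloses a vertex.}

Otherwise, choose a geodesic tree $\Tc$ and a fundamental cycle $C$ enclosing the smallest positive number of vertices. Let $\Omega$ be the closed disc bounded by $C$. The part of $\Tc$ in $\Omega$ is connected, because it contains a path through all vertices of $C$, and a tree path from an enclosed vertex stays in $\Omega$ until it meets $C$.

Let $v$ be an enclosed vertex at maximal tree distance from $C$. Then $v$ is a leaf of $\Tc$. All edges at $r$ belong to $\Tc$, so $v\ne r$, and the tree paths from the neighbors of $v$ to $r$ avoid $v$. There are at least seven neighbors on at most three levels, so three of them share a level.

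Step 1 gives a fundamental cycle $C'$ through $v$ that encloses a vertex. Changing the parent of the leaf $v$ keeps the part of the tree in $\Omega$ connected, so $C'\subset\Omega$. Since $C'$ does not enclose $v$, this contradicts minimality.

\smallskip
\emph{Step 3.} Fix $v\ne r$. Call a vertex \emph{free} if some geodesic from it to $r$ avoids $v$. There is a geodesic tree in which every free vertex other than $r$ has a free parent. By Steps 1 and 2, $v$ has at most two free neighbors on each level. So it has at most six free neighbors, and at most five if it has only one lower neighbor. A neighbor that is not free has $v$ as its only lower neighbor.

Finally, take $r$ so near $y$ that $d(\cdot,r)-|r|=\ell_y$ on the ball of radius $2$ about $v$. The lemma follows. \qed

\section{Two examples}\label{app examples}

\subsection*{Six planar generators}
Let $\Gamma=\langle t_1,t_2,t_3\mid t_1^3=t_2^3=t_3^4=t_1t_2t_3=e\rangle$ be the $(3,3,4)$ triangle group, and let $\Sigma=\{t_1,t_2,t_3\}^{\pm1}$. The Cayley graph is the snub tessellation of $\D$ with five triangles and one square at each vertex. List the neighbors of a vertex $v$ cyclically as $u_1,\dots,u_6$, with $u_1$ and $u_6$ on the square. Then $u_i$ is adjacent to $u_{i+1}$ for $1\le i\le5$. Every side of a square is the edge $u_3u_4$ for the third vertex of the adjacent triangle.

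Fix a generic $y$ with trivial stabilizer. Call a vertex \emph{live} if not all its neighbors are lower. \emph{We claim that some live vertex has no private child.}

Suppose otherwise. Private children are live, so every live vertex starts an infinite ray of successive private children. Such a ray does not converge to $y$. Take two live vertices on a level $M$, joined by an edge or through a common higher neighbor. Together with their rays, this connection forms a simple bi-infinite path dividing $\D$ into two parts. Every other vertex of level at most $M$ has a descending ray to $y$ that misses this path. So all such vertices lie in the same part.

If $v$ is not live, the path through $u_2,v,u_4$ separates $u_3$ from $u_5$, which is impossible. So every vertex is live and has a private child.

It follows that $u_1$ and $u_6$ are never both lower than $v$. Otherwise $u_2,u_5$ would be no higher than $v$, and then $u_3,u_4$ could not be private children either. In the same way, $u_3$ and $u_4$ are never both lower than $v$.

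Now take a square, with top level $M$. By the first fact, one of its sides lies on level $M$. By the second, the third vertex of the triangle on that side has level at most $M$. The path through that side separates this vertex from the other two vertices of the square. This contradiction proves the claim.

After translating $y$, we may assume that $e$ is live and has no private child. Choose an open arc $Y\ni y$ so short that its translates by $B_2$ are disjoint, and that each of its translates by $B_1$ is contained in or disjoint from each $L_s$.

By~\eqref{lower}, a reducing map can send a point into $Y$ only from an arc $u^{-1}Y$, using the label $u$, where $u$ is a higher neighbor of $e$. Each such $u$ has another lower neighbor $us^{-1}\ne e$. Relabel $u^{-1}Y$ by $s$. We obtain a reducing map whose image misses $Y$.

Since $e$ is live, some $L_s$ is disjoint from $Y$. Relabel $Y$ by this $s$. The resulting map is not reducing. Orbits starting outside $Y$ are unchanged, so its entropy is $\log\lambda$ by Proposition~\ref{prop criterion}(ii). \qed

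\subsection*{A supremum that is not attained}
Let $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod[a_i,b_i]\rangle$ with $g\ge2$, and put $a=a_1$, $b=a_2$. Killing the other standard generators retracts $\Gamma$ onto the free group $F=\langle a,b\rangle$. Let $\Sigma$ consist of $b$, $ba$, $a^2$, the other $2g-2$ standard generators, and their inverses. Because of the retraction, geodesics between elements of $F$ stay in $F$.

\smallskip
\emph{Claim 1. Let $p,n,q\ge1$. Every geodesic from $e$ to $b^pa^nb^q$ passes through $b^{p-1}$. Its next vertex is $b^p$ if $n$ is even, and $b^pa$ if $n$ is odd.}

In the standard tree of $F$, the edge from $w$ to $wb$ is crossed only by the Cayley edges $\{w,wb\}$ and $\{w,wba\}$. So the geodesic goes from $b^{p-1}$ to $b^p$ or $b^pa$, and later passes through $b^pa^n$. It remains to compare $|a^n|$ with $|a^{n-1}|$.

For even $j\ge0$ we have $|a^j|\le j/2$. A word in $\Sigma\cap F$ representing $a^j$ with $j$ odd contains a letter $(ba)^{\pm1}$, and hence a second letter involving $b$. The homomorphism $a\mapsto\frac12$, $b\mapsto-\frac14$ has modulus $\frac14$ on these two letters and at most $1$ on all letters. So $|a^j|\ge(j+3)/2$ for odd $j$. Thus the even one of the two powers is strictly shorter, which proves the claim.

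\smallskip
\emph{Claim 2. Given $R$, the following holds for all large $m$. Every geodesic whose ends are within $R$ of $e$ and of $b^m$ contains a vertex $b^j$ with $0<j<m$.}

Let $\chi:\Gamma\to\R$ send $b$ to $1$, $a$ to $-\frac14$, and the other standard generators to $0$. Then $\chi\le\frac34$ on $\Sigma\setminus\{b\}$, and the powers of $b$ form a geodesic. Our geodesic has length at most $m+2R$, and $\chi$ increases along it by at least $m-2R$. So at most $16R$ of its letters differ from $b$. It therefore contains a run $w,wb,\dots,wb^l$, where $l\to\infty$ as $m\to\infty$.

By hyperbolicity, the run stays within some distance $R'=R'(R)$ of $\{b^j:0\le j\le m\}$. For large $l$ there are $i\ne i'$ and a single $k\in B_{R'}$ with $wb^i=b^jk$ and $wb^{i'}=b^{j'}k$. Then $kb^{i'-i}k^{-1}=b^{j'-j}$, so $k$ preserves the axis of $b$. As $\Gamma$ is torsion free and $b$ is not a proper power, $k\in\langle b\rangle$. So the run consists of consecutive powers of $b$ with exponents in $[-R',m+R']$, and the claim follows.

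\smallskip
Suppose now that $\htop(f)=\log\lambda$, and take $J$ from Proposition~\ref{prop criterion}(iii). Choose $\gamma\in\Gamma$ sending the attracting point of $b$ into $J$. The subgroup $F$ is undistorted, so infinite positive words in $a,b$ are uniform quasi-geodesics, with uncountably many limit points. Choose such a limit point $\zeta$ that is regular and has trivial stabilizer, and put
\[ x_n=\gamma b^ma^nb^m\zeta. \]
If $m$ is large, then $x_n\in J$ for all $n\ge1$.

The path of $x_n$ is then a geodesic ray from $e$ to $x_n$. It passes within a distance $R$ of $\gamma$, $\gamma b^m$, $\gamma b^ma^n$ and $\gamma b^ma^nb^m$, where $R$ does not depend on $m$ or $n$. Fix $m$ large enough for Claim 2. Then the path contains vertices $\gamma b^j$ and $\gamma b^ma^nb^q$ with $0<j,q<m$. For large $n$ they occur in this order.

By Claim 1, the path passes through $\gamma b^{m-1}$. At that time the orbit of $x_n$ is at the point $y_n=ba^nb^m\zeta$. By Claim 1 again, the label of $f$ at $y_n$ is $b^{-1}$ for large even $n$, and $(ba)^{-1}$ for large odd $n$. But the points $y_n$ are distinct and converge monotonically, so all but finitely many lie in one component of $\Sb\setminus A$. This contradiction proves Theorem~\ref{thm general}(c). \qed

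\end{document}
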